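\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Transcendence of special values of Goss $L$-functions]{An elementary proof of the transcendence of special values of Goss $L$-functions attached to Drinfeld modules}
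\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be a Drinfeld module of rank $r$ over $\Fq(\theta)$ with $t$-motive $M_\phi$. Gezmi\c{s} and Namoijam proved the transcendence of the values at positive integers of the Goss $L$-function of $M_\phi$ and, under a good reduction hypothesis, of its $(r-1)$-st exterior power. We give a short proof which starts from the Euler product and uses only linear algebra and power series. It needs no class number formula and no earlier transcendence theorem, and it treats all exterior powers at once.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and Background}
Let $q$ be a power of a prime $p$. Put $A:=\Fq[\theta]$ and $K:=\Fq(\theta)$, and let $A_+$ be the set of monic elements of $A$. The Carlitz zeta values $\sum_{a\in A_+}a^{-n}$, for $n\geq 1$, are the function field counterparts of the Riemann zeta values. Unlike the latter, they are all known to be transcendental. Anderson and Thakur \cite{AT90} related them to a coordinate of a logarithm on a tensor power of the Carlitz module, and Yu \cite{Yu91} proved that this coordinate is transcendental.

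These numbers are the simplest $L$-values of Drinfeld modules. Let $K[\tau]$ be the twisted polynomial ring in which $\tau c=c^q\tau$. A \textit{Drinfeld module of rank $r\geq1$ over $K$} is an $\Fq$-algebra homomorphism $\phi:\Fq[t]\to K[\tau]$ with
\begin{equation}\label{E:phi}
\phi_t=\theta+c_1\tau+\dots+c_r\tau^r,\qquad c_r\neq0.
\end{equation}
It has \textit{everywhere good reduction} if, up to isomorphism over $K$, one can take $c_1,\dots,c_{r-1}\in A$ and $c_r\in\Fq^\times$. Its \textit{$t$-motive} $M_\phi$ \cite{And86} is the left $K[\tau]$-module $K[\tau]$, on which $t$ acts as right multiplication by $\phi_t$. It is free of rank $r$ over $K[t]$.

\subsection{Special values of Goss \texorpdfstring{$L$}{L}-functions}
Put $k:=\Fq(t)$ and $k_\infty:=\Fq((1/t))$, with $|t|=q$. To an exterior power $M=\wedge^\ell_{K[t]}M_\phi$, Goss \cite{Goss} attached the values
\begin{equation}\label{E:L}
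L(M,n):=\prod_{\beta}P^M_\beta\big(\beta(t)^{-n}\big)^{-1}\in k_\infty ,
\end{equation}
where $\beta$ runs over the primes in $A_+$ and $P_\beta^M$ is the local factor recalled in \S\ref{S:local}. Renaming $t$ as $\theta$ turns transcendence over $k$ into transcendence over $K$, or equivalently over $\overline K$. We give a new proof of the following theorem of Gezmi\c{s} and Namoijam \cite[Thm.~1.1]{GN}.

\begin{theorem}\label{T:main}
Let $\phi$ be a Drinfeld module of rank $r$ over $K$, and let $n\geq 1$ be an integer with $(r,n)\neq(1,1)$.
\begin{itemize}
\item[(i)] $L(M_\phi,n)$ is transcendental over $k$.
\item[(ii)] If $r\geq2$ and $\phi$ has everywhere good reduction, then $L(\wedge^{r-1}_{K[t]}M_\phi,n)$ is transcendental over $k$.
\end{itemize}
\end{theorem}

\begin{remark}
The exclusion of $r=n=1$ is implicit in \cite{GN}, whose rank one argument concerns $n\geq2$. It is necessary. For the Carlitz module one has $P_\beta(X)=1-\beta(t)X$, so \eqref{E:L} is undefined at $n=1$, and the corresponding Dirichlet series, summed by degree, equals $1$.
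\end{remark}

The proof in \cite{GN} identifies these values, up to rational factors, with the Taelman $L$-values of two families of $t$-modules. It writes the latter as determinants of logarithms, using Fang's extension \cite{Fang} of Taelman's class number formula \cite{Tae12} and a theorem of Angl\`es, Ngo Dac and Tavares Ribeiro \cite{ANT}. It then applies the algebraic independence theorems of \cite{GN24}, which rest on the criterion of Anderson, Brownawell and Papanikolas \cite{ABP}, on Papanikolas's Galois theory \cite{Pap}, and on the Galois groups computed by Chang and Papanikolas \cite{CP}. Ye \cite{Ye} recently extended part (i) to Artin twists along the same route, and Caruso, Gazda and Lucas \cite{CGL} gave a more general class formula. None of these results is used here.

\subsection{Outline of the paper}
The idea is that a non-zero algebraic number is a unit in every $k$-algebra containing it. The $L$-value is non-zero, so it is enough to place it in a proper ideal of a $k$-subalgebra of $k_\infty$. A determinant lies in an ideal as soon as one of its rows does. Thus we never have to find the algebraic relations among its entries.

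In \S2, we construct proper ideals from the solutions of Mahler equations. In \S3, we write the $L$-value as a limit of finite determinants and reduce Theorem \ref{T:main} to Theorem \ref{T:det}. In \S4, we prove Theorem \ref{T:det} by writing this limit as a single determinant with one row in such an ideal.

Although we prove what we use, several of the ideas are borrowed. Treating function field logarithms as values of Mahler functions is due to Denis \cite{Den} (see also \cite{Est}). Step 2 in the proof of Proposition \ref{P:ideal} is an easy instance of a lifting theorem (compare \cite{ABP,Phi,AF,Fer}), which we obtain by approximation in the style of Hermite and Pad\'e. The generators of our ideal are modelled on the last coordinate in \cite{Yu91} and on the tractable coordinates in \cite{GN24}. Proposition \ref{P:trace} is a form of the trace formula of Taguchi and Wan \cite{TW} and of Anderson \cite{And00}, and its proof is Dwork's \cite{Dwo}. Finally, \eqref{E:reg} plays the part of the regulator formulas in \cite{Laf,Tae12,Fang}.

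\section{Laurent series and Mahler equations}

From now on we regard $t$ as a number and $\theta$ as a variable. To stress this, we write $z$ in place of $\theta$.

\subsection{Laurent series}
Let $\cF$ be the ring of series $g=\sum_i g_iz^{-i}\in k((1/z))$ such that $|g_i||t|^{-qi}\to0$, and put $\|g\|:=\max_i|g_i||t|^{-qi}$. The $k$-algebra endomorphism
\[
(\sigma g)(z):=g(z^q)
\]
of $k((1/z))$ preserves $\cF$. If $g\in\cF$, then $g$ converges for $|z|\geq|t|^q$ and $\sigma g$ converges for $|z|\geq|t|$. We write $g=O(z^{-m})$ when $g\in z^{-m}k[[1/z]]$. For such a $g\in\cF$, with $m\geq0$, we have
\begin{equation}\label{E:est}
\|\sigma g\|\leq q^{-m}\|g\|,\qquad |g(t^N)|\leq q^{-(N-q)m}\|g\|\quad(N\geq q).
\end{equation}
This notation extends to vectors and matrices, with the maximum norm.

We embed $k(z)$ in $k((1/z))$ by expanding at infinity, and set
\[
\cO:=\{F/h \mid F\in k[z],\ 0\neq h\in\Fq[z]\}.
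\]
Then $\cO[(t-z)^{-1}]\subset\cF$, and the elements of $\cO$ are regular at $t,t^q,t^{q^2},\dots$.

The following lemma is the only Diophantine argument in the paper.

\begin{lemma}\label{L:approx}
Let $1,g_1,\dots,g_s\in\cF$ be linearly independent over $k[z]$, and let $C>0$. If $N$ is large enough, there is no non-trivial relation
\[
\xi_0+\xi_1g_1(t^N)+\dots+\xi_sg_s(t^N)=0,\qquad \xi_i\in\Fq[t],\quad \deg\xi_i\leq CN.
\]
\end{lemma}

\begin{proof}
Fix an integer $D>C$. For $1\leq i\leq s$ and $1\leq m\leq D$, consider the linear form on $k[z]$ which sends $F$ to the coefficient of $z^{-m}$ in $Fg_i$. These forms are linearly independent. Indeed, given a dependence with coefficients $\alpha_{im}\in k$, put $g:=\sum\alpha_{im}z^{m-1}g_i$. Then $Fg$ has no $z^{-1}$ term for any $F$, so $g\in k[z]$, and hence all $\alpha_{im}$ vanish.

We may therefore prescribe the values of these forms. For $1\leq i,j\leq s$, we obtain $F_j,Q_{ij}\in k[z]$ with
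\[
F_jg_i=Q_{ij}+\delta_{ij}z^{-D}+\rho_{ij},\qquad \rho_{ij}=O(z^{-D-1}),
\]
where $\delta_{ij}$ is the Kronecker symbol. Let $\gamma\in\Fq[t]$ be a common denominator of the coefficients of all $F_j$ and $Q_{ij}$. By \eqref{E:est}, we have $|\rho_{ij}(t^N)|<q^{-ND}$ for large $N$.

Given a non-trivial relation, choose $j\geq1$ with $|\xi_j|=\max_{i\geq1}|\xi_i|$, so that $\xi_j\neq0$. Multiplying the relation by $\gamma F_j(t^N)$ gives
\[
\gamma\Big(\xi_0F_j(t^N)+\sum_{i\geq1}\xi_iQ_{ij}(t^N)\Big)
=-\gamma\Big(\xi_jt^{-ND}+\sum_{i\geq1}\xi_i\rho_{ij}(t^N)\Big).
\]
The left side lies in $\Fq[t]$. The right side has absolute value $|\gamma\xi_j|q^{-ND}$, which is non-zero and at most $|\gamma|q^{(C-D)N}$. This is impossible for large $N$.
\end{proof}

\subsection{An ideal of transcendental numbers}

\begin{proposition}\label{P:ideal}
Suppose that the column vector $y\in\cF^\nu$ satisfies
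\[
\sigma y=By+a,\qquad B\in\Mat_\nu(\cO),\quad a\in\cO^\nu,
\]
where $\det B(t^{q^m})\neq0$ for all $m\geq1$. Let $\cA\subset k_\infty$ be the $k$-algebra generated by the entries of $y(t^q)$. Let $\cI$ be the ideal of $\cA$ generated by the numbers
\[
w\big(y(t^q)-a(t)\big),\qquad\text{where } w\in\Mat_{1\times\nu}(k)\text{ and } wB(t)=0.
\]
Then $\cI\neq\cA$. In particular, every non-zero element of $\cI$ is transcendental over $k$.
\end{proposition}

\begin{proof}
For $0\neq h\in\Fq[z]$ we have $\sigma h=h^q$, so we may replace $(y,B,a)$ by $(hy,h^{q-1}B,h^qa)$ without changing $\cA$ or $\cI$. Thus we may assume that $B$ and $a$ have entries in $k[z]$. Let $\cR\subset\cF$ be the $k[z]$-algebra generated by the entries of $y$. Let $\cR_e$ be the $k[z]$-span of the monomials of degree at most $e$ in these entries. It is finitely generated and stable under $\sigma$.

\smallskip
\textit{Step 1: $\cR\cap k(z)=k[z]$.} The $k[z]$-module $\cR_e\cap k(z)$ is finitely generated and contains $1$, so it equals $F^{-1}k[z]$ for some $F\in k[z]$. It is stable under $\sigma$, so $F(z^q)$ divides $F(z)$. Hence $F$ is constant.

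\smallskip
\textit{Step 2: an element of $\cR$ which vanishes at $t^q$ lies in $(z-t^q)\cR$.} By Step 1, the module $\cR_e/k[z]$ is torsion-free. Hence $\cR_e$ has a $k[z]$-basis $1,g_1,\dots,g_s$, which we arrange in a column $g$. It suffices to show that the entries of $g(t^q)$ are linearly independent over $k$.

We have $\sigma g=H'g$ for some matrix $H'$ over $k[z]$. Since $(\det B)y=\adj(B)(\sigma y-a)$, we also have
\[
(\det B)^eg=H\,\sigma g
\]
for some matrix $H$ over $k[z]$. Then $HH'=(\det B)^e\Id$, so $H(t^{q^m})$ is invertible for $m\geq1$. Let $\gamma\in\Fq[t]$ be a common denominator of the coefficients of $H$. Suppose that $\eta_1g(t^q)=0$ for a non-zero row $\eta_1$ over $\Fq[t]$, and put $\eta_{m+1}:=\gamma\eta_mH(t^{q^m})$. By induction, $\eta_m$ is a non-zero row over $\Fq[t]$ with $\eta_mg(t^{q^m})=0$. Its entries have degree at most $Cq^m$, with $C$ independent of $m$. This contradicts Lemma \ref{L:approx} for $N=q^m$ large.

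\smallskip
\textit{Step 3: $1\notin\cI$.} Otherwise, by Step 2, there are $f_i\in\cR$ and rows $w_i$ with $w_iB(t)=0$ such that
\[
1-\sum_if_i\,w_i\big(y-a(t)\big)\in(z-t^q)\cR.
\]
Apply $\sigma$. Since $\sigma(z-t^q)=(z-t)^q$, we obtain
\[
1-\sum_i(\sigma f_i)\,w_i\big(By+a-a(t)\big)\in(z-t)\cR.
\]
Both $w_iB$ and $a-a(t)$ are divisible by $z-t$. Hence $(z-t)^{-1}\in\cR$, contrary to Step 1.
\end{proof}

\begin{example}
The series $y=\sum_{m\geq0}\prod_{j=0}^m(t-z^{q^j})^{-1}$ satisfies $\sigma y=(t-z)y-1$. Hence $1+y(t^q)$ is transcendental. This number is the Carlitz logarithm of $1$, which is also the Carlitz zeta value at $1$.
\end{example}

\section{An interpretation of Theorem \ref{T:main} in terms of determinants}

In this section, $M:=\wedge^\ell_{K[t]}M_\phi$ with $1\leq\ell\leq r$, and $n>\ell/r$ is an integer. The two parts of Theorem \ref{T:main} concern $\ell=1$ and $\ell=r-1$. For a square matrix $\Psi$ depending on $z$, we write
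\[
\Psi^{[d]}(z):=\Psi(z)\Psi(z^q)\cdots\Psi(z^{q^{d-1}}).
\]

\subsection{Local factors}\label{S:local}
In the $K[t]$-basis $m_i:=\tau^{i-1}$, $1\leq i\leq r$, of $M_\phi$, equation \eqref{E:phi} gives
\begin{equation}\label{E:tau}
\tau m_i=m_{i+1}\quad(i<r),\qquad
\tau m_r=c_r^{-1}\big((t-z)m_1-c_1m_2-\dots-c_{r-1}m_r\big).
\end{equation}
The matrix with these columns is $\Phi=\diag(t-z,1,\dots,1)\,\Gamma$, where $\Gamma\in\GL_r(\Fq(z))$. Thus $\tau$ acts on $M$ through
\[
\wedge^\ell\Phi=\Delta\cdot\wedge^\ell\Gamma,
\]
where $\Delta$ is diagonal and each diagonal entry is $t-z$ or $1$. The entry $1$ occurs if $\ell<r$.

The local factor $P_\beta^M(X)$ is the reversed characteristic polynomial of the geometric Frobenius at $\beta$ on the inertia invariants of a $v$-adic realization of $M$. We use only the following two standard facts about this definition.
\begin{itemize}
\item[(F1)] For all but finitely many $\beta$, we have $P_\beta^M(X)=\det\big(1-X\wedge^\ell\Phi^{[d]}(x)\big)$, where $d=\deg\beta$ and $x\in\overline{\mathbb F}_q$ is a root of $\beta$. In other words, $P_\beta^M$ is computed by $\tau^d$ on the reduction of $M$ \cite[Prop.~7]{Tae09}.
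\item[(F2)] For the motives in Theorem \ref{T:main}, every $P_\beta^M$ has coefficients in $k$ \cite[Thm.~7.3, Cor.~8.4]{Gar}. This gives the factors of \eqref{E:L} their meaning as elements of $k$, and shows that finitely many of them may be discarded in proving transcendence.
\end{itemize}

\subsection{An explicit matrix}\label{S:matrix}
Choose a non-zero $h\in\Fq[z]$ divisible by $z$, by the denominators of the entries of $\Gamma$, and by the exceptional primes in (F1). After replacing $h$ by a power, we may assume that $h^{q-1}\wedge^\ell\Gamma$ is a polynomial matrix which vanishes at every root of $h$. Put
\[
\Psi:=h^{q-1}(t-z)^{-n}\wedge^\ell\Phi .
\]
This square matrix has the following properties.
\begin{itemize}
\item[(a)] The entries of $\Psi$ lie in $z\,\Fq[z,(t-z)^{-1}]$.
\item[(b)] $\Psi$ is invertible, $B:=\Psi^{-1}$ has entries in $\cO$, and $\det B(t)=0$.
\end{itemize}
For the last assertion, note that $n>\ell/r$ means that $n\geq2$ or $\ell<r$. In either case $(t-z)^n\Delta^{-1}$ is singular at $z=t$.

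Put $u:=1/t$. By (a), we may regard $\Psi$ as a matrix over $\Fq[z][[u]]$. For a prime $\beta$ of degree $d$ with root $x$, set
\[
Z_\beta(T):=\det\big(1-T^d\,\Psi^{[d]}(x)\big).
\]
Replacing $x$ by $x^q$ permutes the factors of $\Psi^{[d]}(x)$ cyclically. Hence $Z_\beta$ does not depend on $x$ and lies in $\Fq[[u]][T]$. If $\beta\mid h$, then $Z_\beta=1$. If $\beta\nmid h$, then $h(x)^{q^d-1}=1$ and $\prod_{i<d}(t-x^{q^i})=\beta(t)$, so that
\[
\Psi^{[d]}(x)=\beta(t)^{-n}\wedge^\ell\Phi^{[d]}(x),\qquad Z_\beta(1)=P^M_\beta\big(\beta(t)^{-n}\big).
\]
In this case, give $m_i$ the norm $q^{i/r}$. By \eqref{E:tau}, each $\Phi(x^{q^j})$ has operator norm at most $q^{1/r}$ for the resulting maximum norm. The eigenvalues of $\Psi^{[d]}(x)$ therefore have absolute value at most $q^{-d(n-\ell/r)}$. It follows that every $Z_\beta$ is congruent to $1$ modulo $u$, and that $Z_\beta\to1$ $u$-adically as $\deg\beta\to\infty$. Hence
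\begin{equation}\label{E:Lh}
L_h:=\prod_{\beta\nmid h}P_\beta^M\big(\beta(t)^{-n}\big)^{-1}=\prod_\beta Z_\beta(1)^{-1}\in1+u\,\Fq[[u]].
\end{equation}
In particular, $L_h\neq0$.

\subsection{The trace formula}
Write $\Psi=\sum_j\Psi_jz^j$ for the Taylor expansion at $z=0$, so that $\Psi_j=0$ for $j\leq0$. Denote by $[g]_0$ and $[g]_t$ the polar parts of $g$ at $z=0$ and at $z=t$. On vectors whose entries are polynomials in $1/z$ without constant term, define
\[
\kappa f:=[\Psi\,\sigma f]_0,\qquad\text{that is,}\qquad \kappa(vz^{-i})=\sum_{j\geq1}\Psi_{qi-j}\,v\,z^{-j}
\]
for a constant vector $v$. Let $\kappa_N:=(\Psi_{qi-j})_{1\leq j,i\leq N}$ be the truncation of its block matrix.

\begin{proposition}[{cf. \cite{Dwo,TW,And00}}]\label{P:trace}
We have $L_h=\lim_{N\to\infty}\det(1-\kappa_N)$.
\end{proposition}

\begin{proof}
Fix $m\geq1$. Modulo $u^m$, the matrix $\Psi$ is a polynomial in $z$, of degree at most $N$ once $N$ is large. Lift this polynomial to a matrix $\widetilde\Psi$ over $W(\Fq)[u,z]$, divisible by $z$ and of degree at most $N$ in $z$, where $W$ denotes Witt vectors. Define $\widetilde\kappa$ and $\widetilde\kappa_N$ from $\widetilde\Psi$ as above.

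For $i>N$, the vector $\widetilde\kappa(vz^{-i})$ involves only powers $z^{-j}$ with $j\geq qi-N>i$. Hence $\Tr\widetilde\kappa_N^d$ is the sum of all diagonal entries of $\widetilde\kappa^d$. Since $\widetilde\kappa^df=[\widetilde\Psi^{[d]}\sigma^df]_0$ and $\widetilde\Psi(0)=0$, we find
\[
(q^d-1)\Tr\widetilde\kappa_N^d=(q^d-1)\sum_{i\geq1}\Tr\big(\widetilde\Psi^{[d]}\big)_{(q^d-1)i}=\sum_{x^{q^d-1}=1}\Tr\widetilde\Psi^{[d]}(x),
\]
where $x$ runs over roots of unity in $W(\overline{\mathbb F}_q)$. We are in characteristic zero, so we may multiply by $T^d/d$, sum over $d\geq1$ and exponentiate. This gives
\[
\frac{\det(1-T\widetilde\kappa_N)}{\det(1-qT\widetilde\kappa_N)}=\prod_{x}\det\big(1-T^{d(x)}\widetilde\Psi^{[d(x)]}(x)\big)^{-1}
\]
in $W(\overline{\mathbb F}_q)[u][[T]]$. Here the product is over the orbits of $x\mapsto x^q$ on the roots of unity of order prime to $p$, and $d(x)$ is the length of the orbit. These orbits correspond to the primes $\beta\neq z$, and the prime $z$ has factor $1$. Reducing modulo $(p,u^m)$, we obtain
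\[
\det(1-T\kappa_N)\prod_\beta Z_\beta(T)\equiv1\pmod{u^m}.
\]
Almost all $Z_\beta$ are congruent to $1$ modulo $u^m$. So this is a congruence of polynomials in $T$, and we may set $T=1$.
\end{proof}

By (F2), \eqref{E:Lh} and Proposition \ref{P:trace}, both parts of Theorem \ref{T:main} follow from the next statement.

\begin{theorem}\label{T:det}
Let $\Psi$ be any square matrix satisfying \textup{(a)} and \textup{(b)}. Then $\det(1-\kappa_N)$ converges in $k_\infty$, and its limit is either zero or transcendental over $k$.
\end{theorem}

\section{The proof of Theorem \ref{T:det}}

The operator $\kappa$ is built from the expansion of $\Psi$ at $0$. The expansion at infinity gives instead a strictly triangular operator $U$. We will see that the two differ by an operator of finite rank.

Let $\nu$ be the size of $\Psi$ and put $V:=z^{-1}k[[1/z]]^\nu$. Let $V_N\subset V$ be the space of polynomials of degree at most $N$ in $1/z$, and let $\pi_N:V\to V_N$ be the truncation. Thus $\kappa_N$ is the matrix of $\pi_N\kappa$ on $V_N$. Fix $\mu\geq1$ with $\Psi=O(z^{\mu})$, and define
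\[
U:V\to V,\qquad Uf:=\Psi\,\sigma(f-\pi_\mu f).
\]
Since $qi-\mu>i$ for $i>\mu$, the operator $U$ strictly raises the order of vanishing at infinity. Therefore $1-U$ is bijective. Moreover, $U$ induces a nilpotent operator $U_N$ on $V_N$ with $\pi_NU=U_N\pi_N$.

If $f$ is a polynomial in $1/z$, then $Uf$ is rational, vanishes at infinity, and has poles only at $0$ and $t$. Hence $Uf=[Uf]_0+[Uf]_t$, which means that
\begin{equation}\label{E:G}
Gf:=\kappa f-Uf=\kappa\pi_\mu f-\big[\Psi\,\sigma(f-\pi_\mu f)\big]_t .
\end{equation}
So $G$ takes its values in the finite-dimensional $k$-vector space
\[
E:=V_{q\mu}+\big\{[\Psi g]_t\mid g\in k[z]^\nu\big\}\subset V\cap\cF^\nu .
\]
On $V_N$ we have $1-\kappa_N=(1-U_N)\big(1-\pi_N(1-U)^{-1}G\big)$. Using $\det(1-U_N)=1$ and the identity $\det(1-XY)=\det(1-YX)$, we obtain
\begin{equation}\label{E:swap}
\det(1-\kappa_N)=\det\big(1-G\pi_N(1-U)^{-1}\mid E\big).
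\end{equation}

To pass to the limit, we attach to each $b\in E$ the vectors
\[
f_b:=(1-U)^{-1}b,\qquad y_b:=f_b-\pi_\mu f_b,\qquad a_b:=B(\pi_\mu f_b-b).
\]
The equation $f_b=b+Uf_b$ then becomes
\begin{equation}\label{E:mahler}
\sigma y_b=By_b+a_b .
\end{equation}

\begin{lemma}\label{L:y}
Let $b\in E$.
\begin{itemize}
\item[(i)] The vectors $Bb$ and $a_b$ lie in $\cO^\nu$, and $y_b$ lies in $\cF^\nu$.
\item[(ii)] The Taylor coefficients of $\sigma y_b$ at $z=t$ have entries in the $k$-algebra $\cA_b$ generated by the entries of $y_b(t^q)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The entries of $Bb$ lie in $\cO[(t-z)^{-1}]$. They are regular at $t$, because $b-\Psi g$ is regular at $t$ for some $g\in k[z]^\nu$. Thus $Bb\in\cO^\nu$, and hence $a_b\in\cO^\nu$. Next, $U^mb=O(z^{-m})$, so \eqref{E:est} gives $\|U^{m+1}b\|\leq q^{-m}\|\Psi\|\,\|U^mb\|$. Therefore $\|U^mb\|\to0$, and $f_b=\sum_{m\geq0}U^mb\in V$ lies in $\cF^\nu$. So does $y_b$.

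(ii) Evaluating \eqref{E:mahler} at $t^q,t^{q^2},\dots$ shows that $y_b(t^{q^m})\in\cA_b^\nu$ for all $m\geq1$. Since $z^{q^m}=t^{q^m}+(z-t)^{q^m}$, we have
\[
\sigma^my_b\equiv y_b(t^{q^m})\pmod{(z-t)^{q^m}}
\]
in $k_\infty[[z-t]]^\nu$. On the other hand, \eqref{E:mahler} gives
\[
\sigma^jy_b=(\sigma^j\Psi)\big(\sigma^{j+1}y_b-\sigma^ja_b\big),
\]
and for $j\geq1$ the entries of $\sigma^j\Psi$ and $\sigma^ja_b$ are elements of $k(z)$ regular at $t$. Descending from $j=m-1$ to $j=1$, we see that the first $q^m$ Taylor coefficients of $\sigma y_b$ lie in $\cA_b^\nu$. As $m$ is arbitrary, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:det}]
For $N\geq\mu$, by \eqref{E:G}, the operator on the right side of \eqref{E:swap} sends $b$ to $b-\kappa\pi_\mu f_b+[\Psi\,\sigma\pi_Ny_b]_t$. Since $y_b\in\cF^\nu$, each Taylor coefficient of $\sigma\pi_Ny_b$ at $t$ tends to the corresponding coefficient of $\sigma y_b$. Only a fixed finite number of them enter the polar part. Hence
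\begin{equation}\label{E:reg}
\lim_{N\to\infty}\det(1-\kappa_N)=\det R,
\end{equation}
where $R$ is the endomorphism of $E\otimes_kk_\infty$ given by
\[
R(b):=b-\kappa\pi_\mu f_b+[\Psi\,\sigma y_b]_t,\qquad b\in E.
\]

By (b), there is a non-zero row $w$ over $k$ with $wB(t)=0$. Consider the linear form $\lambda(b):=w\,(Bb)(t)$ on $E$, and extend it to $E\otimes_kk_\infty$. This expression vanishes on vectors regular at $t$, so $\lambda(V_{q\mu})=0$ and $\lambda([\Psi g]_t)=wg(t)$. In particular, $\lambda\neq0$ and $wa_b(t)=-\lambda(b)$. Therefore
\begin{equation}\label{E:row}
\lambda(R(b))=\lambda(b)+wy_b(t^q)=w\big(y_b(t^q)-a_b(t)\big),\qquad b\in E.
\end{equation}

Choose a basis $b_1,\dots,b_s$ of $E$ for which $\lambda$ is the first coordinate. Stack $y_{b_1},\dots,y_{b_s}$ into one column $y$. By \eqref{E:mahler} and Lemma \ref{L:y}(i), it satisfies an equation as in Proposition \ref{P:ideal}, with matrix $\diag(B,\dots,B)$. This matrix is invertible at $t^{q^m}$ for $m\geq1$, because both $B$ and $\Psi$ are regular there. Let $\cI\subset\cA$ be the ideal and the algebra given by that proposition.

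By Lemma \ref{L:y}(ii), the matrix of $R$ in our basis has entries in $\cA$. By \eqref{E:row}, its first row has entries in $\cI$. Hence $\det R\in\cI$, and Proposition \ref{P:ideal} shows that $\det R$ is zero or transcendental over $k$.
\end{proof}

This completes the proof of Theorem \ref{T:main}. The particular values of $\ell$ and the good reduction hypothesis were used only through (F2), to restore finitely many Euler factors. We have therefore also proved the following.

\begin{corollary}
Let $\phi$ be any Drinfeld module of rank $r$ over $K$, let $M=\wedge^\ell_{K[t]}M_\phi$ with $1\leq\ell\leq r$, and let $n>\ell/r$ be an integer. For every sufficiently large finite set $S$ of primes, the product $\prod_{\beta\notin S}P_\beta^M(\beta(t)^{-n})^{-1}$ is transcendental over $k$.
\end{corollary}

\end{document}
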